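# Interpolation for Fragments of the Modal μ-Calculus: a Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which fragments of the modal μ-calculus have the Craig Interpolation Property, among those that are closed under inserting tests and under finite interpretations. There are exactly ten: basic modal logic, PDL, the continuous, the alternation-free and the full μ-calculus, and five logics between the last two. Each of them has Lyndon interpolation, also when converse modalities are added.

The proof measures how much branching a least fixpoint has to control. We show that this measure is preserved by the translation of formulas into nondeterministic automata, and by the construction of an interpolant from two disjoint automata.

## 1 Introduction

The modal μ-calculus, due to Kozen [17], extends modal logic with least and greatest fixpoint operators. Many logics of programs are fragments of it, among them Propositional Dynamic Logic (PDL), the temporal logics CTL and CTL\*, and the alternation-free μ-calculus. These logics also have *two-way* versions, with converse modalities.

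We ask which fragments have the *Craig Interpolation Property* (CIP). The property requires that whenever $\varphi\models\psi$ (local consequence), the logic has a formula $\theta$ in the common vocabulary with $\varphi\models\theta\models\psi$. *Lyndon* interpolation also respects the polarities of letters. So far the question has been settled one logic at a time. The answer is positive for the full μ-calculus [10, 1], its alternation-free fragment [20], PDL [4], the two-way μ-calculus [16] and Converse PDL [15]. It is negative for common knowledge logic [23] and test-free PDL [11].

Our main result answers the question for all one-way fragments with two closure properties: tests may be inserted into formulas, and formulas may be evaluated in finitely many linked copies of a model. There are infinitely many such fragments, and **exactly ten have the CIP** (Theorem 20). These ten logics and their two-way versions all have Lyndon interpolation (Theorem 12). Without the two closure properties we still identify three least extensions with the CIP. That of common knowledge logic is PDL, that of CTL is the alternation-free μ-calculus, and that of CTL\* is the full μ-calculus (Corollary 23).

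The ten logics differ in how much branching a least fixpoint may control: one successor, finitely many, or all. To find an interpolant we translate $\varphi$ and $\neg\psi$ into nondeterministic automata. A Baire category argument shows that this creates no new branching. The disjointness of the automata is witnessed by a finite graph, which we read as a system of equations. In each strongly connected component of this graph one automaton rejects, and we solve the equations using only the branching of that automaton. For the converse direction, we use tests to isolate the loops of a formula, and interpolation to rebuild a whole logic from them.

*Related work.* Theorem 12 contains the positive results listed above. To our knowledge it is new for the continuous μ-calculus, for the five intermediate logics, and for the two-way alternation-free μ-calculus. Kloibhofer & Venema [16] ask which natural fragments of the two-way μ-calculus have interpolation. D'Agostino [9] studies interpolation in the alternation hierarchy, and D'Agostino & Hollenberg [10] show that *uniform* interpolation forces an extension of PDL to be the full μ-calculus. The models for our classification are Maksimova's theorem on superintuitionistic logics [19], and the results of Gheerbrant & ten Cate [12] and ten Cate & Comer [8] on linear temporal and first-order fragments. The use of hidden letters in Theorem 22 follows [8, 10, 12].

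Separating two automata by means of a strategy goes back to Rabin [21] and to Santocanale & Arnold [22]. Our automata combine those of Janin & Walukiewicz [14] with Vardi's annotations [24]. Collecting all positions that agree on one side, as in Definition 17, is related to Borzechowski's idea behind [4, 15].

## 2 The μ-calculus and its fragments

### 2.1 Syntax and semantics

Fix infinite sets of letters and actions, an involution $a\mapsto\breve a$ on actions without fixed points, and one *forward* action in each pair. In a Kripke model, $R_{\breve a}$ is the converse of $R_a$. We present formulas as graphs, cf. [18].

**Definition 1.** A *formula* is a finite directed graph with an initial vertex. Parallel edges are allowed, and each edge has a *priority* in $\mathbb N$. A vertex is a literal (no outgoing edges), a disjunction or conjunction (any number), or a modality $\langle a\rangle$ or $[a]$ (one). A formula is *one-way* if all its actions are forward. The vocabulary $\mathsf{Voc}(\varphi)$ consists of the letters and actions of $\varphi$ and the converses of these actions.

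Truth is defined by the usual evaluation game. Player $\exists$ moves at disjunctions and diamonds, $\forall$ moves at conjunctions and boxes, and a player who is stuck loses. A match ending in a literal is won by $\exists$ iff the literal is true. An infinite path is *accepting* if its largest recurring priority is even, and *rejecting* otherwise. Accepting matches are won by $\exists$. The formula $\neg\varphi$ is obtained by dualising all vertices and adding 1 to all priorities.

A formula in the usual syntax becomes a graph by linking variables to their binders. These links get odd priorities for $\mu$ and even ones for $\nu$, larger for outer binders. Unspecified priorities are 0. Conversely, every graph is equivalent to a formula in the usual syntax.

We use three standard facts [13, 25]. Parity games are positionally determined. A game on a finite graph in which one player's objective is a disjunction of parity conditions is determined, and if this player wins, she wins positionally. Every ω-regular language is recognised by a deterministic parity automaton.

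### 2.2 Fragments

A set $L$ of formulas *expresses* $\varphi$ if $\varphi$ is equivalent to a member of $L$ whose vocabulary is contained in $\mathsf{Voc}(\varphi)$. A *logic* is a set of one-way formulas that contains the letters and is closed, in this sense, under Boolean connectives, forward modalities and substitution for letters.

The formula $\varphi^?$ is obtained from $\varphi$ by redirecting each edge $e$, with target $u$, to $q_e\vee(p_e\wedge u)$, where $p_e,q_e$ are fresh letters. By choosing their values at a point we can leave $e$ *open* there, or *close* it in favour of either player.

An *interpretation* $I$ has a finite set $N$ of *copies*, one of which is initial. For each forward action $a$ and all $n,n'\in N$ it gives a finite set $I(a,n,n')$ of forward actions, possibly together with a symbol $\varepsilon$ for the identity relation. It turns a model with domain $S$ into one with domain $S\times N$, where
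$$(v,n)\xrightarrow{a}(v',n')\quad\text{iff}\quad v\xrightarrow{b}v'\text{ for some }b\in I(a,n,n').$$
In each copy, every letter is read as a specified letter, or as $\top$ or $\bot$. The formula $\varphi^I$ says that $\varphi$ holds in the initial copy. It is built from $N$ copies of $\varphi$ by replacing each diamond with the evident disjunction and each box with the evident conjunction.

**Definition 2.** A *fragment* is a logic that expresses $\varphi^?$ and $\varphi^I$ for all its members $\varphi$ and all interpretations $I$.

Closure under tests says that the fixpoints a logic allows do not depend on their side conditions. Interpretations combine simple substitutions of programs with the product update of dynamic epistemic logic [2, 3].

### 2.3 The ten logics

A *loop* is the set of edges of a nonempty closed walk, and a *component* is a maximal loop. A loop is *good* if its top priority is even, and *bad* otherwise. The union of two good loops with a common vertex is good.

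**Definition 3.** The *degree* of a vertex of a loop $C$ is $\omega$ for a box, the number of outgoing edges in $C$ for a conjunction, and 1 otherwise. The *width* of $C$ is the largest degree, with finite values above 2 counted as 2.

The *type* of a bad loop $C$ is $(i,j)$, where $j$ is the width of $C$ and $i$ is the largest width of a good subloop, or 0 if there is none. The pair $(1,1)$ is counted as $(1,2)$.

So there are eight types, which we order componentwise:
$$(0,1),\ (0,2),\ (0,\omega),\ (1,2),\ (1,\omega),\ (2,2),\ (2,\omega),\ (\omega,\omega).$$

**Definition 4.** A set $\mathcal K$ of types is *admissible* if it is downward closed, and contains $(0,\omega)$ if it contains $(1,2)$. We let $\mathsf L^2_{\mathcal K}$ be the set of formulas $\varphi$ such that all bad loops of $\varphi$ and of $\neg\varphi$ have types in $\mathcal K$. Its one-way part is $\mathsf L_{\mathcal K}$.

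There are ten admissible sets. They are listed below in increasing order, except that 6 and 7 are incomparable.

| | Maximal types | $\mathsf L_{\mathcal K}$ |
|---|---|---|
| 1 | none | basic modal logic |
| 2 | $(0,1)$ | PDL |
| 3 | $(0,2)$ | continuous μ-calculus |
| 4 | $(0,\omega)$ | alternation-free μ-calculus |
| 5 | $(0,\omega),(1,2)$ | |
| 6 | $(1,\omega)$ | |
| 7 | $(0,\omega),(2,2)$ | |
| 8 | $(1,\omega),(2,2)$ | |
| 9 | $(2,\omega)$ | |
| 10 | $(\omega,\omega)$ | full μ-calculus |

**Proposition 5.** Each $\mathsf L_{\mathcal K}$ is a fragment. The names in the table are correct up to expressive power, also for the two-way versions.

*Proof.* Connectives and substitution create no new loops. A loop of $\varphi^?$ or $\varphi^I$ projects onto a loop of $\varphi$ with the same top priority and at least the same width. This projection respects inclusion, and likewise for the negations.

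Rows 1 and 10 are immediate. In rows 2–4 every component is, in $\varphi$ or in $\neg\varphi$, a loop without good subloops, that is, a system of least fixpoint equations. In row 3 these systems have no boxes. In row 2, moreover, each conjunction has one conjunct in the component. Such a system is a finite automaton over actions and tests, so Kleene's theorem turns it into a PDL-formula. These are the known descriptions of the three logics [7, 6], and their standard translations have these forms. ∎

The same projection argument shows that the formulas with no chain of more than $n$ nested loops of alternating parity form a fragment. The alternation hierarchy is strict [5], so there are infinitely many fragments.

Each type has a characteristic formula
$$W_{i,j}:=\mu X.\nu Y.\,\big(q\vee(p\wedge M^a_i(Y)\wedge M^b_j(X))\big).$$
Here $M^a_0(Y)=\top$, $M^a_1(Y)=\langle a_1\rangle Y$, $M^a_2(Y)=\langle a_1\rangle Y\wedge\langle a_2\rangle Y$ and $M^a_\omega(Y)=[a_1]Y$. The formulas $M^b_j$ use the actions $b_1,b_2$ in the same way. An infinite match of $W_{i,j}$ is lost by $\exists$ iff it has infinitely many $b$-steps. By inspection, $W_s\in\mathsf L_{\mathcal K}$ whenever $\mathcal K$ is admissible and $s\in\mathcal K$.

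## 3 Automata

### 3.1 Automata and their loops

**Definition 6.** An *automaton* has finitely many states, some of them initial. Each state $x$ has a finite set $\lambda(x)$ of literals and its own finite set of *ports*. A port $e$ has a modality $\heartsuit_e$ and a finite set of *transitions*, each with a priority and a target state. We read states as formulas,
$$x=\bigwedge\lambda(x)\wedge\bigwedge_{e\text{ port of }x}\heartsuit_e\bigvee_{\tau\in e}\mathrm{target}(\tau),$$
and the automaton as the disjunction of its initial states.

We regard loops of automata as sets of transitions. The *degree* of a state in a loop $C$ is $\omega$ if $C$ uses one of its box ports, and otherwise the number of its ports that $C$ uses. The resulting widths agree with Definition 3.

The *essential type* of a bad loop $C$ of width $j$ is $(0,j)$ if all states on good subloops of $C$ have degree 1 in $C$. Otherwise it is the type of $C$. The next lemma, proved in the Appendix, says that only essential types matter.

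**Lemma 7.** Let $\mathcal K$ be downward closed, and let the bad loops of an automaton $\mathbb A$ have essential types in $\mathcal K$. Then there is an equivalent automaton $\mathbb A'$ whose bad loops have types in $\mathcal K$. Its states, ports and transitions are copies of those of $\mathbb A$. Each state has the literals and ports of its original, initial states are copies of initial states, and accepting paths project to accepting paths.

**Definition 8.** Let $C$ be a bad loop of essential type $(i,j)$. A *flower* for $C$ consists of two families $G$ and $B$ of closed walks, called *petals*, at one state $x$, as follows.

1. $B$ has two petals if $j=2$, and one otherwise. They run in $C$.
2. $G$ is empty if $i=0$, has two petals if $i=2$, and has one otherwise. They run in a good subloop $C'$ of width $i$.
3. If $i\ge1$, the petals of $G$ begin with a port $e_0$ and those of $B$ with a port $e_1$. These ports are different, or are the same box port.
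4. Two petals of one family agree up to a state where they take different ports.
5. After these steps each petal ends with a *tour*, a walk using all transitions of $C$ (for $B$) or of $C'$ (for $G$).

Flowers exist. If $i\ge1$, choose $C'$ of width $i$ through a state $x$ of degree at least 2 in $C$; for $i=1$ this is possible by the definition of essential type. The rest follows from strong connectivity. An infinite concatenation of petals is rejecting iff infinitely many of them belong to $B$.

### 3.2 From formulas to automata

A *local strategy* $\sigma$ for $\varphi$ selects one edge at each nonempty disjunction. A *$\sigma$-walk* follows $\sigma$ and takes no edge that leaves a modality. A pair $(u,\sigma)$ is *valid* if no $\sigma$-walk from the vertex $u$ reaches an empty disjunction or contains a closed walk with odd top priority.

The automaton $D(\varphi)$ has the valid pairs as states. A pair is initial if $u$ is the initial vertex, and we keep only the reachable states. The literals and ports of $(u,\sigma)$ are the literals and modal vertices that $\sigma$-walks from $u$ reach. If a port $m$ has its edge going to $u'$, it has a transition to every valid $(u',\sigma')$. To find its priority, consider the $\sigma$-walks from $u$ to $m$, extended by this edge. Take the top priority that is worst for $\exists$, in the order $\dots\prec3\prec1\prec0\prec2\prec\cdots$.

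**Lemma 9.** $D(\varphi)$ is equivalent to $\varphi$. The type of each of its bad loops is bounded by the type of a bad loop of $\varphi$.

*Proof.* A positional winning strategy for $\varphi$ supplies a local strategy at every point, and each resulting match of $D(\varphi)$ expands to a match of $\varphi$ with the same winner. Conversely, a winning strategy for $D(\varphi)$ wins in $\varphi$. Indeed, validity takes care of matches with finitely many modal steps, and in other matches $\forall$ can do no better than to follow worst walks.

For the second claim, replace each transition by a fixed walk realising its priority. This sends loops to loops, and preserves inclusion and top priority. Box ports give boxes, and two ports of one state give walks that split at a conjunction. ∎

A *run* of an automaton is a tree whose nodes are labelled by states and whose edges are labelled by matching transitions, such that every diamond port of a node is used by at least one edge to a child. It is *accepting* if its infinite branches are. A *model of the run* reads each edge as an edge for the action of its port, adds the converse edges, and makes the literals of each node true there. If a state $x$ is true at some point, the partial matches guided by a winning strategy form an accepting run from $x$ that has a model.

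**Definition 10.** An automaton $\mathbb A$ *represents* $\varphi$ if the following hold.

- **(R0)** Its literals and diamonds occur in $\varphi$. Each state has exactly one $[a]$-port for each action $a\in\mathsf{Voc}(\varphi)$, and no other box ports.
- **(R1)** $\varphi\models\mathbb A$.
- **(R2)** $\varphi$ holds at the root of every model of an accepting run from an initial state.

**Proposition 11.** Let $\mathcal K$ be downward closed, and let the bad loops of $D(\varphi)$ have essential types in $\mathcal K$. Then $\varphi$ is represented by an automaton whose bad loops have types in $\mathcal K$.

The proof is in the Appendix. We may assume that representing automata are *trim*, meaning that every state starts an accepting run that has a model. Deleting the other states preserves (R0)–(R2).

## 4 Interpolation

**Theorem 12 (Lyndon Interpolation).** Let $\mathcal K$ be admissible and let $\varphi,\psi\in\mathsf L^2_{\mathcal K}$ satisfy $\varphi\models\psi$. Then some $\theta\in\mathsf L^2_{\mathcal K}$ satisfies $\varphi\models\theta\models\psi$ and $\mathsf{Voc}(\theta)\subseteq\mathsf{Voc}(\varphi)\cap\mathsf{Voc}(\psi)$, and has only literals that occur in both $\varphi$ and $\psi$. If $\varphi$ and $\psi$ are one-way, so is $\theta$.

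**Corollary 13 (Beth Definability).** In each of these logics, if $\varphi(p_0)\wedge\varphi(p_1)\models p_0\leftrightarrow p_1$ for fresh $p_0,p_1$, then $\varphi(p)\models p\leftrightarrow\theta$ for some $\theta$ with $\mathsf{Voc}(\theta)\subseteq\mathsf{Voc}(\varphi)\setminus\{p\}$.

*Proof.* Take an interpolant of $\varphi(p_0)\wedge p_0$ and $\varphi(p_1)\to p_1$. ∎

We prove a stronger statement, which the classification will need. A component is *simple* if it is bad and none of its good subloops has a bad subloop. A formula $\theta$ is *simple* if each of its components is simple in $\theta$ or in $\neg\theta$.

**Theorem 14.** Let $\mathcal K$ be admissible and let $\varphi_1\wedge\varphi_2$ be unsatisfiable. Assume that the bad loops of $D(\varphi_1)$ and $D(\varphi_2)$ have essential types in $\mathcal K$. Then there is a formula $\theta$ such that:

- **(a)** each action of $\theta$ belongs to both vocabularies and occurs in $\varphi_1$ or $\varphi_2$, and each literal of $\theta$ occurs in $\varphi_1$ while its negation occurs in $\varphi_2$;
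- **(b)** $\varphi_1\models\theta$ and $\varphi_2\models\neg\theta$;
- **(c)** $\theta\in\mathsf L^2_{\mathcal K}$, and $\theta$ is simple if $(\omega,\omega)\notin\mathcal K$.

Theorem 12 follows by Lemma 9, with $\varphi_1=\varphi$ and $\varphi_2=\neg\psi$. For the proof of Theorem 14, fix trim automata $\mathbb A$ and $\mathbb B$ representing $\varphi_1$ and $\varphi_2$, with types in $\mathcal K$.

### 4.1 The disjointness game

States $x$ of $\mathbb A$ and $y$ of $\mathbb B$ are *compatible* if $\lambda(x)\cup\lambda(y)$ is consistent. The game starts with Builder choosing a compatible pair of initial states. At a pair $(x,y)$, Prover chooses ports of $x$ and $y$ with the same action, one a diamond and the other a box. Builder answers with a transition of each port, such that the targets are compatible. A player who is stuck loses. Builder wins an infinite match iff both of its projections are accepting.

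**Lemma 15.** Prover has a positional winning strategy.

*Proof.* Her objective is a disjunction of two parity conditions, so it suffices to show that Builder does not win. Suppose he does, and consider the tree of partial matches guided by his strategy.

At each node this tree provides a child for every diamond port with a shared action. For a diamond port of $\mathbb A$ whose action is not in $\mathsf{Voc}(\varphi_2)$, attach an accepting run through that port, which exists by trimness. Do the same for $\mathbb B$. By compatibility some valuation satisfies the literals of all nodes.

The part reachable by actions in $\mathsf{Voc}(\varphi_1)$ is a model of an accepting run of $\mathbb A$, and likewise for $\varphi_2$ and $\mathbb B$. By (R2) the root satisfies $\varphi_1\wedge\varphi_2$, a contradiction. ∎

Note that this proof does not use (R1). Fix such a strategy. Let $H$ be the graph of all pairs reachable under it, with Builder's answers as edges. Write $e_h$ for the port of $\mathbb A$ that Prover chooses at $h$. A loop $P$ of $H$ projects to loops $P_{\mathbb A}$ and $P_{\mathbb B}$, and **at least one of these is bad**.

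### 4.2 The interpolant

For each vertex $h=(x,y)$ of $H$ we construct a formula $\theta_h$ satisfying (a), (c) and
$$x\models\theta_h,\qquad y\models\neg\theta_h.\tag{$*$}$$
We treat one strongly connected class $V$ of $H$ at a time, assuming that $\theta_h$ is defined for all other vertices reachable from $V$. Let $C$ be the set of edges inside $V$. All requirements are invariant under exchanging the two sides and negating $\theta_h$. So we may assume that $C$ is empty or that $C_{\mathbb A}$ is bad.

We give each edge of $C$ a priority $\Omega$. If $(\omega,\omega)\in\mathcal K$, this is the priority of its $\mathbb A$-transition. Otherwise it is 0 if the edge lies on a loop $P$ of $H$ with $P_{\mathbb A}$ good, and 1 if not.

**Lemma 16.** Consider an infinite path in $C$. If its $\mathbb A$-projection is accepting, it is $\Omega$-accepting. If its $\mathbb B$-projection is accepting, it is $\Omega$-rejecting.

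*Proof.* Let $P$ be its set of recurring edges. The first claim is immediate. If $(\omega,\omega)\in\mathcal K$, the second holds because $P_{\mathbb A}$ or $P_{\mathbb B}$ is bad.

Otherwise, suppose that all edges of $P$ have priority 0. The union of the loops witnessing this is a loop $P'$ with $P\subseteq P'\subseteq C$ and $P'_{\mathbb A}$ good. Since $C_{\mathbb A}$ does not have type $(\omega,\omega)$, the loop $P'_{\mathbb A}$ uses only diamond ports. Hence $P'_{\mathbb B}$ uses only box ports, and it is bad. If its subloop $P_{\mathbb B}$ were good, $P'_{\mathbb B}$ would have type $(\omega,\omega)$. So $P_{\mathbb B}$ is bad. ∎

Let $\lambda^\circ(x)$ be the conjunction of those literals in $\lambda(x)$ whose negation occurs in $\varphi_2$. If $y$ is true at a point and is incompatible with $x$, then $\lambda^\circ(x)$ is false there.

**Definition 17.** A *block* is a nonempty set $S\subseteq V$ whose members $h$ all have the same port $e=e_h$, and hence the same first coordinate. For a transition $\tau\in e$ with target $x_\tau$, consider the edges of $H$ that start in $S$ and have $\mathbb A$-transition $\tau$. Let $X_\tau$ be the set of their targets outside $V$. For each priority $k$ and each port $e'$, let $T_{\tau,k,e'}$ be the set of those targets $h\in V$ with $e_h=e'$ that are reached by such an edge of priority $k$. Put
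$$\theta_S=\heartsuit_e\bigvee_{\tau\in e}\Big(\lambda^\circ(x_\tau)\wedge\bigwedge_{h\in X_\tau}\theta_h\wedge\bigwedge_{T_{\tau,k,e'}\neq\emptyset}\theta_{T_{\tau,k,e'}}\Big).$$
These equations describe a formula graph, in which the edge to $\theta_{T_{\tau,k,e'}}$ gets priority $k$. For $h\in V$ let $\theta_h:=\theta_{\{h\}}$.

When all classes have been treated, put
$$\theta:=\bigvee_{x\text{ initial}}\Big(\lambda^\circ(x)\wedge\bigwedge_{y\text{ initial, compatible with }x}\theta_{(x,y)}\Big).$$

## 5 Correctness of the interpolant

### 5.1 Proof of the vocabulary condition

Prover's action is carried by a port of each automaton, and one of these ports is a diamond. So condition (a) follows from (R0) and the definition of $\lambda^\circ$.

### 5.2 Proof of the two implications

**Lemma 18.** If $S$ is a block and $(x,y)\in S$, then $x\models\theta_S$ and $y\models\neg\theta_S$.

*Proof.* Suppose $x$ is true at a point. In the game for $\theta_S$, let $\exists$ copy a winning strategy for $x$, as if $\forall$ had chosen the port $e$. It supplies a successor if $e$ is a diamond, and then a transition $\tau$ such that $x_\tau$ is true at the new point. So $\lambda^\circ(x_\tau)$ holds there, and by $(*)$ so does every $\theta_h$ with $h\in X_\tau$. If $\forall$ moves to a block, she continues from $x_\tau$.

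Consider a match that visits blocks forever. Each member of a block is reached from the previous block by an edge with the chosen transition and the chosen priority. By König's Lemma some infinite path in $C$ has exactly these transitions and priorities. Its $\mathbb A$-projection is accepting, so $\exists$ wins by Lemma 16.

Now suppose $y$ is true. Player $\forall$ maintains a member $h$ of the current block, initially $(x,y)$, and copies a winning strategy for $y$. Let $f$ be the port of $\mathbb B$ that Prover chooses at $h$. If $e$ is a box, then $f$ is a diamond, and the strategy supplies his successor. Otherwise $f$ is a box, and he can accept any successor. In both cases the strategy gives a transition of $f$ to a state $y'$ that is true at the new point.

Let $\exists$ choose $\tau$. If $x_\tau$ and $y'$ are incompatible, $\forall$ wins at $\lambda^\circ(x_\tau)$. Otherwise the two transitions form an edge of $H$ to $h'=(x_\tau,y')$. If $h'\notin V$, he wins at $\theta_{h'}$ by $(*)$. If $h'\in V$, he moves to the block that this edge contributes to, and continues with $h'$. An infinite match of this kind follows a path in $C$ with an accepting $\mathbb B$-projection, so $\forall$ wins by Lemma 16. ∎

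This proves $(*)$ for $V$. For (b) we use (R1). In a model of $\varphi_1$ some initial $x$ is true, and then so is its disjunct of $\theta$. In a model of $\varphi_2$ some initial $y$ is true, and then every disjunct of $\theta$ is false.

### 5.3 Proof that the interpolant belongs to the logic

There is nothing to prove if $(\omega,\omega)\in\mathcal K$, and Definition 17 adds no loops if $C$ is empty. In the remaining case let $(i,j)\in\mathcal K$ be the type of $C_{\mathbb A}$, so that $i\le2$.

**Lemma 19.** The bad loops added by Definition 17 have types at most $(i,j)$. Good loops are added only if $i\geq1$.

*Proof.* Every $h\in V$ has an outgoing edge in $C$, so $C_{\mathbb A}$ uses $e_h$. Hence the new modalities include boxes only if $j=\omega$. If $j=1$, then $i=0$, so all edges of $C$ have priority 1, and each state has only one port in $C_{\mathbb A}$. Each new conjunction then has at most one edge to a block. So the new loops have width at most $j$.

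A good loop enters blocks only with priority 0. A member $h$ of such a block lies on a loop of $H$ with a good $\mathbb A$-projection. So $e_h$ is used by a good subloop of $C_{\mathbb A}$. This is impossible if $i=0$, and otherwise $e_h$ is a diamond. If $i=1$, each state has at most one such port, since good loops through a common state have a good union. Each conjunction then has at most one edge of priority 0 to a block. So the new good loops have width at most $i$. ∎

The new priorities are 0 and 1, so all subloops of a new good loop are good. Hence the new components are simple in $\theta_h$ or in $\neg\theta_h$. The new bad loops of $\neg\theta_h$ have types at most $(0,\omega)$, and they exist only if $i\ge1$. In that case $(0,\omega)\in\mathcal K$ by admissibility. This proves (c), and with it Theorem 14.

## 6 Classification

**Theorem 20 (Classification).** A fragment has the CIP iff it has the same expressive power as $\mathsf L_{\mathcal K}$ for some admissible $\mathcal K$. These ten logics are pairwise different in expressive power.

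The direction from right to left is Theorem 12. We prove distinctness first, and then the other direction.

### 6.1 The ten logics are distinct

Since $W_s\in\mathsf L_{\mathcal K}$ for $s\in\mathcal K$, the following lemma suffices.

**Lemma 21.** If some $\theta\in\mathsf L^2_{\mathcal K}$ is equivalent to $W_s$, then $s\in\mathcal K$.

*Proof.* Let $s=(i,j)$, and let $\Gamma$ be the set of actions occurring in $W_s$. We may assume that they occur in $\theta$. Let $\mathbb A$ be a trim automaton representing $\theta$, with types in $\mathcal K$ and with $m$ states.

Define $\mathbb B$ as follows. It has a state $\top$ without literals, and for each $c\in\Gamma$ an initial state $y_c$ with the literal $\neg q$. The state $y_c$ has a *main* port, whose modality is dual to that of $c$ in $W_s$. This port leads to every $y_{c'}$, with priority 2 if $c$ is a $b$-action and 1 otherwise. All other box ports required by (R0) lead to $\top$.

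An accepting run of $\mathbb B$ describes a winning strategy for $\forall$ in $W_s$. So $\mathbb B$ satisfies (R0) and (R2) for $\neg W_s$, and Lemma 15 gives a graph $H$. At $y_c$ Prover always chooses the main port. Otherwise Builder could move to $\top$ and win by following an accepting run of $\mathbb A$.

Consider the tree of words over $\Gamma$, with edges $w\xrightarrow{c}wc$, cut off at the words that first reach $m+1$ $b$-letters. Make $p$ true everywhere and $q$ true exactly at the leaves. The root satisfies $W_s$, so we can fix a winning strategy for $\exists$ in $\mathbb A$.

This strategy assigns states $x_w$ to the inner nodes. At the root it chooses an initial state. At $w$ it answers the port that Prover chooses at $(x_w,y_c)$ with a transition $\tau_{w,c}$ to $x_{wc}$. Inductively all pairs $(x_w,y_c)$ are vertices of $H$, and the port of $\tau_{w,c}$ has the modality of $c$ in $W_s$.

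Let $\Delta$ be the graph of these transitions between inner nodes. Every closed walk in $\Delta$ lifts to $H$. If it uses a $b$-action, its $\mathbb B$-projection is good. So every loop of $\Delta$ that uses a $b$-action is bad.

A path in $\Delta$ changes its strongly connected class fewer than $m$ times. Hence there is a word $w$ with fewer than $m$ $b$-letters such that $x_{wu}$ is in the class of $x_w$ for all $u$ with at most one $b$-letter. The transitions inside this class form a loop $C$. It contains $\tau_{w,c}$ for each $b$-action $c$, so it is bad and has width at least $j$.

If $i\ge1$, consider the subtree of extensions of $w$ by $a$-letters. Choose a node in it for which the set $P$ of transitions occurring below that node is minimal. Every member of $P$ then occurs below each later node, so $P$ is the set of recurring transitions of some branch. This branch follows the winning strategy, so $P\subseteq C$ is good. Its width is at least $i$. Thus $C$ has type at least $s$. ∎

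### 6.2 What interpolation forces

For a finite set $\Sigma$ of forward actions, consider three properties of a point.

- $\mathsf{EF}_\Sigma$: some $\Sigma$-path reaches $q$.
- $\mathsf{WF}_\Sigma$: no infinite $\Sigma$-path avoids $q$.
- $\mathsf{Fair}_\Sigma$: no infinite $\Sigma$-path avoids $q$ and meets $r$ infinitely often.

The next theorem concerns arbitrary logics, not only fragments.

**Theorem 22.** Let $L$ be a logic with the CIP that expresses all $\mathsf{EF}_\Sigma$.

1. $L$ expresses all of PDL.
2. If $L$ expresses all $\mathsf{WF}_\Sigma$, it expresses the alternation-free μ-calculus.
3. If $L$ expresses all $\mathsf{Fair}_\Sigma$, it expresses the full one-way μ-calculus.

*Proof.* Let $\theta$ be a one-way formula with set of actions $\Sigma$. A *certificate* for $\theta$ is a formula $\chi$ expressed by $L$, using additional letters, such that $\chi\models\theta$ and every model of $\theta$ is bisimilar, over the letters of $\theta$ and $\Sigma$, to a model of $\chi$. Suppose $\theta$ and $\neg\theta$ have certificates $\chi$ and $\chi'$, with disjoint additional letters. By bisimulation invariance, an interpolant of $\chi$ and $\neg\chi'$ is equivalent to $\theta$. So it suffices to find certificates. Using $\mathsf{EF}_\Sigma$ we can assert any formula of $L$ at all reachable points.

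(1) By substitution it suffices to treat $\langle\alpha\rangle p$, where all tests in $\alpha$ are letters. A deterministic finite automaton, reading valuations and actions, recognises the finite paths that witness this formula. Use a letter for each of its states. Assert that the current point carries the initial state, that each reachable point carries exactly one state, and that states are updated correctly along edges. Every tree has such a labelling. Now add that an accepting point is reachable, or that none is.

(2, 3) Let $\mathbb A$ represent $\theta$, with types at most $(0,\omega)$ in case (2). We ignore its backward ports. Use letters for its states and transitions. Assert that the current point carries an initial state, and that at each reachable point:

- there is exactly one state $x$, and $\lambda(x)$ holds;
- each $a$-successor, for $a\in\Sigma$, carries exactly one transition, which belongs to a port of $x$ with action $a$ and has that successor's state as its target;
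- each diamond port of $x$ is used by some successor.

In case (2), a path is rejecting iff it eventually stays in a maximal bad loop. We exclude this by asserting everywhere an instance of $\mathsf{WF}_\Sigma$ for each such loop. In case (3), we assert everywhere an instance of $\mathsf{Fair}_\Sigma$ for each odd $k$. It excludes paths with priorities at most $k$ on which $k$ recurs.

A model of the resulting formula unravels to a model of an accepting run, so it satisfies $\theta$ by (R2). Conversely, in a model of $\theta$ the partial matches guided by a winning strategy for $\mathbb A$ form a bisimilar tree with such a labelling. The same construction applies to $\neg\theta$. ∎

Together with Theorem 12 this gives the following. We read common knowledge operators and path quantifiers as being available for each finite set of actions.

**Corollary 23.** The least logic with the CIP that extends common knowledge logic over K, or test-free PDL, is PDL. The least one extending CTL is the alternation-free μ-calculus. The least one extending CTL\* is the full μ-calculus.

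### 6.3 Isolating a loop

**Lemma 24.** Let $F$ be a fragment and $\varphi\in F$.

1. If $D(\varphi)$ has a bad loop of essential type $s$, then $F$ expresses $W_s$.
2. If a loop of $D(\varphi)$ uses both a diamond port and a box port, then $F$ expresses $W_{0,1}$.

*Proof.* (1) We give an interpretation of $\varphi^?$. Take a flower for the loop. Draw its petals as cycles through one vertex $n_0$, disjoint except that two petals of one family share their common initial segment. Add a nonempty walk from an initial state of $D(\varphi)$, ending in $n_0$. In the resulting graph $N$, each vertex $n$ carries a state $(u_n,\sigma_n)$, and each edge carries a modal vertex of $\varphi$.

Associate the actions $a_k$ of $W_s$ with the petals of $G$, and the actions $b_k$ with those of $B$. In the tour of each petal *designate* one edge. Choose a box if the tour has width $\omega$; otherwise the edge is necessarily a diamond.

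The copies of the interpretation are the vertices of $N$, and the initial copy is the start of the added walk. An edge of $N$ whose modality has action $a$ provides an $a$-step. This step moves along the action of its petal if the edge is designated, and is an $\varepsilon$-step otherwise. In copy $n$ we set the tests as follows.

- Edges of disjunctions that $\sigma_n$ does not select are closed in favour of $\forall$.
- The other edges of Boolean vertices are closed in favour of $\exists$ if they lead to a literal, or to a modal vertex that labels no edge of $N$ leaving $n$. Otherwise they are open.
- The edge of a modal vertex $m$ is closed against the owner of $m$, unless $m$ labels an edge of $N$ entering $n$. In that case it is open if $n\ne n_0$, and its test letters are read as $p$ and $q$ if $n=n_0$.

Where $N$ branches, the targets have no other incoming edges. So a player who does not want to lose at once must follow $N$. Within a copy $\exists$ must follow $\sigma_n$, and the best option for $\forall$ is a walk that realises the priority of the transition.

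Thus each arrival in $n_0$ starts a round of $W_s$. After the test $q\vee(p\wedge\cdot)$, player $\forall$ selects a petal, and the owner of its designated edge makes one step along its action. An infinite match is lost by $\exists$ iff infinitely many petals belong to $B$. So the interpreted formula is equivalent to $W_s$.

(2) Use the same construction with a single petal touring the loop. If the loop is bad, designate a diamond, which gives $W_{0,1}$. If it is good, designate a box, which gives $\nu Y.(q\vee(p\wedge[b_1]Y))$. Then $W_{0,1}$ is equivalent to a substitution instance of the negation. ∎

**Lemma 25.** If a fragment $F$ has the CIP and expresses $W_{0,\omega}$, then it expresses $W_{0,1}$.

*Proof.* Write $b$ for $b_1$. By substitution $F$ expresses
$$\gamma(r):=\mu X.\big((r\leftrightarrow\langle b\rangle\neg r)\wedge[b]X\big).$$
Well-founded induction gives $\gamma(r)\wedge r\models\gamma(r')\to r'$. Let $\theta\in F$ be an interpolant. It contains no letters.

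Consider the model with points $s_k,t_k$ of *level* $k\in\mathbb N$, and with $b$-edges
$$s_0\to t_0,\qquad s_{k+1}\to s_k,\qquad s_{k+1}\to t_k,\qquad t_{k+1}\to s_k.$$
If $r$ holds exactly at the points $s_k$, then $\gamma(r)$ holds everywhere. So $\theta$ is true at every $s_k$ and false at every $t_k$.

By Lemma 24(2) it suffices to find a loop of $D(\theta)$ with both kinds of ports. Suppose there is none, and view $D(\theta)$ as a formula. We show, by induction over its strongly connected classes, that each vertex has the same truth value at $s_k$ and $t_k$ for all large $k$. This is the desired contradiction.

Take a class whose exits have this property for $k\ge K$. By duality assume that the class contains no box. Let $Z$ consist of the identity, the pair $(t_{K+1},s_{K+1})$, and all pairs of points of the same level $k\geq K+2$. This is a simulation: a step from level $k\ge K+2$ is answered by moving to $s_{k-1}$, and the step $t_{K+1}\to s_K$ by $s_{K+1}\to s_K$. Points related by $Z$ agree on all exits. So $\exists$ can copy winning strategies along $Z$, and the vertices of the class have the property for $k\ge K+2$. ∎

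### 6.4 Proof of the classification

Let $F$ be a fragment with the CIP. Let $\mathcal K$ be the downward closure of the set of types $s$ such that $F$ expresses $W_s$.

*The set $\mathcal K$ is admissible.* An interpretation can remove a conjunct of $W_{i,j}$, by sending its action with an $\varepsilon$-step to a copy where $q$ is true. In this way $W_{i,j}$ yields $W_{0,1}$ if $j\le2$, and $W_{0,\omega}$ if $j=\omega$. If $i\in\{1,2\}$ it also yields $\nu Y.(q\vee(p\wedge\langle a_1\rangle Y))$, whose negation gives $W_{0,\omega}$ by substitution and renaming. Hence $\mathcal K$ is admissible, and $F$ expresses $W_{0,\omega}$ whenever $(0,\omega)\in\mathcal K$.

*The logic $\mathsf L_{\mathcal K}$ expresses $F$.* Let $\varphi\in F$, and let $\varphi'\in F$ express $\neg\varphi$. By Lemma 24(1), Theorem 14 applies to $\varphi$ and $\varphi'$. It gives a formula of $\mathsf L_{\mathcal K}$ equivalent to $\varphi$.

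*The fragment $F$ expresses $\mathsf L_{\mathcal K}$.* This is clear if $\mathcal K=\emptyset$. Otherwise $F$ expresses $W_{0,1}$, by the first step and Lemma 25. Interpreting $b_1$ as $\Sigma$, we obtain $\mathsf{EF}_\Sigma$ from $W_{0,1}$, and $\mathsf{WF}_\Sigma$ from $W_{0,\omega}$ if that is available.

If $(\omega,\omega)\in\mathcal K$, we obtain $\mathsf{Fair}_\Sigma$ from $W_{\omega,\omega}$ with two copies. The action $a_1$ moves along $\Sigma$ from either copy into the first. The action $b_1$ is an $\varepsilon$-step from the first copy into the second, where $q$ is replaced by $\neg r$. The letter $p$ is true everywhere. Theorem 22(3) then finishes the proof.

So assume $(\omega,\omega)\notin\mathcal K$. By Theorem 14, every formula of $\mathsf L_{\mathcal K}$ is equivalent to a simple one. Since $F$ is closed under negation and substitution, it suffices to express a single simple component $C$ whose exits are letters. Its type is at most some $(i,j)$ such that $F$ expresses $W_{i,j}$. If $(i,j)=(0,\omega)$, we apply Theorem 22(2).

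In the other cases we simulate $C$ by an interpretation of $W_{i,j}$. Call an edge *free* if it lies on a good loop. Since $C$ is simple, $\exists$ loses a match staying in $C$ iff it uses infinitely many edges that are not free. Let $c=a_1$ if $i\ge1$, and $c=b_1$ if $i=0$. This action carries a diamond in $W_{i,j}$.

The copies are the vertices and edges of $C$, together with auxiliary copies. Steps are $\varepsilon$-steps unless stated otherwise, and unused actions lead to a copy where $q$ is true.

- A disjunction has a $c$-step to each of its edges in $C$.
- A diamond $\langle a\rangle$ has a $c$-step along $a$ to its edge.
- A box $[a]$ has a $b_1$-step along $a$ to its edge. This occurs only if $j=\omega$, and the edge is not free.
- A conjunction offers its free edges to $\forall$ by one $a_1$-step if $i=1$, and by a binary tree of $a_1$- and $a_2$-steps if $i=2$. It offers its other edges in $C$ by one $b_1$-step if $j=1$, by a binary tree of $b_1$- and $b_2$-steps if $j=2$, and by several $b_1$-steps if $j=\omega$.
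- An edge leads to its target by a $c$-step if it is free, and by a $b_1$-step otherwise.

The bound on the type of $C$ guarantees that these steps cover all edges. At a disjunction we substitute the disjunction of its exits for $q$. At a conjunction we substitute the conjunction of its exits for $p$. In the remaining cases $p$ is true and $q$ is false.

The players now have the same choices as in $C$. A match has infinitely many $b$-steps iff it uses infinitely many edges that are not free. So $F$ expresses $C$, and Theorem 20 is proved. ∎

## 7 Conclusions

Among the fragments closed under tests and interpretations, interpolation singles out ten logics. One construction gives Lyndon interpolants for all of them, with or without converse.

The classification itself is proved only for one-way fragments. With converse, a player may walk back along an edge just used, and the tests in Lemma 24 cannot always prevent this. So there may be further two-way fragments with the CIP. We also leave open what happens when one of the two closure conditions is dropped, beyond Corollary 23. Finally, our construction is effective, but we have not determined the optimal size of interpolants.

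## References

1. Afshari, B., Leigh, G.E.: Lyndon interpolation for modal μ-calculus. In: TbiLLC 2019.
2. van Benthem, J., van Eijck, J., Kooi, B.: Logics of communication and change. Information and Computation 204 (2006).
3. van Benthem, J., Ikegami, D.: Modal fixed-point logic and changing models. In: Pillars of Computer Science, LNCS 4800 (2008).
4. Borzechowski, M., et al.: Propositional dynamic logic has Craig interpolation: a tableau-based proof. arXiv:2503.13276.
5. Bradfield, J.C.: The modal mu-calculus alternation hierarchy is strict. Theoretical Computer Science 195 (1998).
6. Carreiro, F., Facchini, A., Venema, Y., Zanasi, F.: The power of the weak. arXiv:1809.03896.
7. Carreiro, F., Venema, Y.: PDL inside the μ-calculus: a syntactic and an automata-theoretic characterization. In: Advances in Modal Logic 10 (2014).
8. ten Cate, B., Comer, J.: Craig interpolation for decidable first-order fragments. arXiv:2310.08689.
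9. D'Agostino, G.: μ-levels of interpolation. In: Larisa Maksimova on Implication, Interpolation, and Definability. Springer (2018).
10. D'Agostino, G., Hollenberg, M.: Logical questions concerning the μ-calculus: interpolation, Lyndon and Łoś–Tarski. Journal of Symbolic Logic 65 (2000).
11. Gattinger, M.: Propositional dynamic logic without tests does not have Craig interpolation. arXiv:2611.16759.
12. Gheerbrant, A., ten Cate, B.: Craig interpolation for linear temporal languages. In: CSL 2009.
13. Grädel, E., Thomas, W., Wilke, T. (eds.): Automata, Logics, and Infinite Games. LNCS 2500 (2002).
14. Janin, D., Walukiewicz, I.: Automata for the modal μ-calculus and related results. In: MFCS 1995.
15. Kloibhofer, J., Trucco Dalmas, V., Venema, Y.: Interpolation for Converse PDL. In: TABLEAUX 2025.
16. Kloibhofer, J., Venema, Y.: Interpolation for the two-way modal μ-calculus. In: LICS 2025. arXiv:2505.12899.
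17. Kozen, D.: Results on the propositional μ-calculus. Theoretical Computer Science 27 (1983).
18. Kupke, C., Marti, J., Venema, Y.: Succinct graph representations of μ-calculus formulas. In: CSL 2022.
19. Maksimova, L.: Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras. Algebra and Logic 16 (1977).
20. Marti, J., Venema, Y.: Focus-style proof systems and interpolation for the alternation-free μ-calculus. arXiv:2103.01671.
21. Rabin, M.O.: Weakly definable relations and special automata. In: Mathematical Logic and Foundations of Set Theory. North-Holland (1970).
22. Santocanale, L., Arnold, A.: Ambiguous classes in μ-calculi hierarchies. Theoretical Computer Science 333 (2005).
23. Studer, T.: Common knowledge does not have the Beth property. Information Processing Letters 109 (2009).
24. Vardi, M.Y.: Reasoning about the past with two-way automata. In: ICALP 1998.
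25. Zielonka, W.: Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theoretical Computer Science 200 (1998).

## A Proofs related to Section 3

### A.1 Proof of Lemma 7

The idea is to let $\exists$ announce when a match is going to stay in a good loop that does not branch. We may assume that all priorities are positive.

A *level* is a bad loop that is maximal among the loops with its top priority. Every bad loop lies in a level with the same top priority, and two levels with a common state are nested. A maximal good subloop of a level $C$ is *idle in $C$* if all its states have degree 1 in $C$.

A *zone* is a loop that is maximal among those idle in some level. For a zone $Z$, let $C_Z$ be the largest level in which it is idle, and let $k_Z$ be the top priority of $C_Z$. Each state of $Z$ has exactly one port in $C_Z$, its *zone port*, and this port is a diamond. We need three observations.

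1. A good loop that meets a zone $Z$ is contained in $Z$ or has top priority above $k_Z$. Indeed, if its top priority is below $k_Z$, then its union with $Z$ is a good subloop of $C_Z$.
2. Distinct zones have no common state. For if $Z$ meets $Z'$ and $k_Z\le k_{Z'}$, then $Z\subseteq Z'$ by (1).
3. If $Z'$ is idle in $C$ and lies in the zone $Z$, then $C\subseteq C_Z$. Otherwise $C_Z\subsetneq C$, so $Z$ is a good subloop of $C$. Then $Z=Z'$, contrary to the choice of $C_Z$.

**The automaton.** The states of $\mathbb A'$ are those of $\mathbb A$, together with *tail copies* $(x,m)$ for each state $x$ of a zone $Z$ and each positive even $m<k_Z$. All copies of initial states are initial.

The zone port of $(x,m)$ has only *tail transitions*. These are the transitions of $Z$ with priority at most $m$, and they lead to tail copies with the same $m$. They keep priority $m$ if they had it, and get priority $m-1$ otherwise.

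All other ports have *ordinary* transitions, which copy the original ones and lead to any copy of the target. An ordinary transition gets priority $k_Z$ if its original belongs to a zone $Z$, and keeps its priority otherwise.

Priorities are changed only by raising them to odd values. So accepting paths project to accepting paths, and $\mathbb A'\models\mathbb A$. By (1) we also have:

(†) If a loop of $\mathbb A'$ projects to a good loop that is not contained in a zone, then it is good.

**Equivalence.** Let $\exists$ copy a winning strategy for $\mathbb A$. When she may choose a copy of a state $x$ of a zone $Z$, she considers the unique continuation in which $\forall$ always takes zone ports. If it stays in $Z$ forever, and its largest priority $m$ is even and recurs, she chooses $(x,m)$. Otherwise she chooses $x$.

Consider an infinite match. The recurring transitions of its projection form a good loop $P$. If $P$ lies in no zone, she wins by (†). If $P$ lies in a zone, the match eventually takes only zone ports. It then ends up in the tail copy for the top priority of $P$, and she wins again.

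**Types.** Let $C'$ be a bad loop of $\mathbb A'$, with projection $P$. Its width is at most that of $P$. We first show:

(‡) If a good subloop $E$ of $C'$ projects into a zone $Z$, then $P\not\subseteq C_Z$.

Ordinary copies of transitions of $Z$ have priority $k_Z$, so $E$ lies in one tail copy and has top priority $m$. Since $C'$ is bad, it is not contained in this tail copy. So it leaves the copy through a port that is not a zone port, which proves (‡).

If $P$ is good, it lies in a zone by (†). Then $C'$ has width 1, and it has no good subloop by (‡). Its type is $(0,1)$, which belongs to $\mathcal K$ since $\mathbb A$ has a bad loop.

If $P$ is bad, let $C$ be its level. If $C'$ has no good subloop, its type is at most the essential type of $C$. Otherwise, a good subloop of $C'$ projects into a maximal good subloop of $C$, and by (3) and (‡) the latter is not idle in $C$. So the essential type of $C$ equals its type, which bounds the type of $C'$. ∎

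### A.2 Proof of Proposition 11

By Lemma 7, replace $D(\varphi)$ with an equivalent automaton $\mathbb D$ whose bad loops have types in $\mathcal K$. We construct an automaton $\mathbb A$ representing $\varphi$, whose bad loops have *essential* types in $\mathcal K$. A second application of Lemma 7, which preserves (R0)–(R2), then finishes the proof.

**The construction.** A *jump* is a triple $(x,k,x')$ such that $\mathbb D$ has a walk from $x$ to $x'$ that uses a box port and has top priority $k$. Fix one such walk for each jump. An *annotation* $\alpha=(U,c,R)$ consists of:

- a set $U$ of states of $\mathbb D$;
- a partial map $c$ that assigns to ports of $\mathbb D$ one of their transitions, with target in $U$;
- a set $R$ of jumps between states of $U$, closed under composition (taking the larger priority), and containing no $(x,k,x)$ with $k$ odd.

The literals of $\alpha$ are those of the states in $U$. It has a diamond port for each diamond port of a state in $U$, with the same modality, and one box port for each action in $\mathsf{Voc}(\varphi)$. For a port $\pi$ of $\alpha$ with action $a$, let ${\downarrow}\pi$ consist of all $[a]$-ports of states in $U$, together with the corresponding diamond port of $\mathbb D$ if $\pi$ is a diamond.

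An annotation $\alpha'=(U',c',R')$ is a *$\pi$-successor* of $\alpha$ if the following hold.

1. $c'(e)$ is defined for all $e\in{\downarrow}\pi$.
2. $c(f)$ is defined for all $[\breve a]$-ports $f$ of states in $U'$.
3. Suppose we go from $x\in U$ by a transition $c'(e)$ with $e\in{\downarrow}\pi$, then possibly by a jump in $R'$, and then to $x'$ by a transition $c(f)$ with $f$ an $[\breve a]$-port. If $k$ is the largest priority involved, then $(x,k,x')\in R$.

A *trace* along a path $\alpha_0\pi_0\alpha_1\pi_1\cdots$ starts at any index $n$, in a state of $U_n$. Its step at index $n$ consists of an optional jump in $R_n$, followed by a transition $c_{n+1}(e)$ with $e\in{\downarrow}\pi_n$. Replacing jumps by their fixed walks expands a trace into a path of $\mathbb D$.

The condition that all traces be accepting is ω-regular and independent of finite prefixes. Let $\mathbb A$ be the reachable part of the product of the graph of annotations with a deterministic parity automaton for this condition. An annotation is initial if $U$ contains an initial state of $\mathbb D$. Condition (R0) is clear.

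**Proof of (R1).** In a given model, fix a positional strategy for $\exists$ in $\mathbb D$ that wins from all her winning positions. At a point $v$, let $U$ be the set of states true at $v$. Let $c$ record her choices of transitions at $v$, at those positions that are winning. Let $R$ record the partial matches from a state of $U$ at $v$ back to $v$ that follow the strategy and use a box port.

This is an annotation, and conditions 1–3 hold along all box moves and along the diamond moves of the strategy. In $\mathbb A$, let $\exists$ play these annotations and these moves. Every trace then corresponds to a match that follows the strategy, so it is accepting.

**Proof of (R2).** In a model of an accepting run, let $\exists$ play $\mathbb D$ as follows. At a diamond port she moves to a child that uses the corresponding port of $\mathbb A$, and she chooses transitions by $c$. By conditions 1 and 2 this is always possible, and the current state always belongs to $U$. So all literals she meets are true. The match moves to a parent only through box ports.

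Consider a nonempty segment of a match that starts and ends at one node and stays in its subtree. By induction on its length, using condition 3 and composition, it is recorded in the set $R$ of that node.

If an infinite match visits some node infinitely often, choose such a node of least depth. The match eventually stays in its subtree. So $R$ contains a triple $(x,k,x)$ in which $k$ is the largest recurring priority, and $k$ is even.

Otherwise the match visits each node finitely often and follows a branch. Cutting it at the last visits to the nodes of this branch gives a trace, which is accepting. In both cases $\exists$ wins.

**Types.** Let $C$ be a bad loop of $\mathbb A$ of essential type $(i,j)$, with a flower $(G,B)$. Give the set $Z=(G\cup B)^\omega$ the product topology, and read its members as paths of $\mathbb A$.

For a loop $E$ of $\mathbb D$, an *$E$-trace* is a trace whose expansion lies in $E$. For a finite word $w$ of petals and a state $x$ of $\mathbb D$, let $K(E,w,x)$ be the set of $z\in wZ$ that carry an $E$-trace starting in $x$ at the end of $w$. There are countably many such sets, and they are closed by König's Lemma.

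*Claim.* Suppose $K(E,w,x)$ contains $w'J^\omega$ for some extension $w'$ of $w$, where $J=B$, or $J=G\neq\emptyset$. Then the width of $E$ is at least $j$, respectively $i$.

For the value 1 there is nothing to prove. For $\omega$, the petal passes through a box port $\pi$ of $\mathbb A$, and ${\downarrow}\pi$ contains only box ports.

For the value 2, suppose that $E$ has width 1. Then $E$-traces make no jumps, and each of their states has a unique port $e$ in $E$, which is a diamond. The condition $e\in{\downarrow}\pi$ determines $\pi$, and the next annotation determines the next state of the trace. Hence two paths carrying $E$-traces from the same start cannot first differ in a port. But the two petals of $J$ do. This proves the Claim.

The sequences with infinitely many petals from $B$ are comeagre in $Z$. Each of them carries a rejecting trace, and so belongs to some $K(E,w,x)$ with $E$ bad. By the Baire category theorem, one such set contains a cone $w'Z$. By the Claim, its loop $E$ has width at least $j$.

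Now let $i\ge1$. Every $z\in w'G^\omega$ carries an $E$-trace, and this trace is accepting because $z$ is. So $z$ belongs to some $K(E',w'',x'')$ with $E'$ a good subloop of $E$. By the Baire category theorem in $w'G^\omega$, one such set contains a cone of this space. By the Claim, its loop $E'$ has width at least $i$.

Thus the bad loop $E$ of $\mathbb D$ has type at least $(i,j)$, and therefore $(i,j)\in\mathcal K$. ∎
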